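\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\naive}{\overline{\Delta G}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{\Large A simple algorithm for the minimum free energy of\\ interacting nucleic acid strands with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of an unpseudoknotted DNA or RNA secondary structure is a sum of local terms, with one exception: a complex of repeated strands pays a penalty if it is rotationally symmetric. Shalaby and Woods [arXiv 2024; ICALP 2025] proved that the minimum free energy (MFE) of $c=\bigO(1)$ strands with $N$ bases can nevertheless be found in $\bigO(N^4(c-1)!)$ time and $\bigO(N^4)$ space. Their proof combines an analysis of the shape of symmetric structures with a backtracking search through energy levels.

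We give a short proof of their theorem, with $\bigO(N^2)$ space. It rests on a pigeonhole observation: among any $c$ structures that agree on half of the circle of bases, one is asymmetric. It follows that one can run the usual inside and outside recursions with symmetry ignored, keep the $c$ best entries in each cell, and assemble a true MFE structure from at most three entries.
\end{abstract}

\section{Introduction}

A DNA or RNA strand is a word whose letters are called \emph{bases}, and a \emph{secondary structure} records which bases are bonded in pairs. The nearest neighbour model assigns a free energy to each structure, and the \emph{minimum free energy} (MFE) problem asks for the least such energy and a structure that attains it. We consider \emph{unpseudoknotted} structures, those that can be drawn without crossing pairs. For one strand, dynamic programming gives both the MFE~\cite{ZS} and the partition function~\cite{McC}.

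With $c$ strands there are two further difficulties. The first is that the strands can be placed around a circle in $(c-1)!$ ways. For constant $c$ one tries them all; for unbounded $c$, Condon, Hajiaghayi and Thachuk~\cite{CHT} proved MFE to be APX-hard in a base pair counting model. The second is that a structure with $R$-fold rotational symmetry pays a penalty of $k_\mathrm{B}T\log R$. Dirks, Bois, Schaeffer, Winfree and Pierce~\cite{Dirks} accounted for this penalty in the partition function, but left open whether the MFE can be found in polynomial time. Hofacker, Reidys and Stadler~\cite{HRS} treated two strands.

Shalaby and Woods~\cite{SW} solved the problem for every constant $c$. They cut symmetric structures into congruent slices, classify the loop at the centre, and exchange slices to break symmetry. This bounds by $\bigO(N^2)$ the number of structures that need to be listed in order of energy, which they do by extending the backtracking algorithm of Wuchty et al.~\cite{Wuchty}.

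Recently the same authors gave a second solution~\cite{SW26}, with better bounds (Table~\ref{table}). It computes a partition function with magnified energies, a notion from~\cite{DSW}, using new recursions on slices and inclusion--exclusion over symmetry degrees. The MFE is then decoded from this number, for a magnification that depends on the precision of the energies.

\begin{table}[t]
\centering
\begin{tabular}{l||l|l|l}
Method & Interior loops & Time per ordering & Space\\ \hline\hline
Slices and backtracking~\cite{SW} & general & $\bigO(N^4)$ & $\bigO(N^4)$\\ \hline
Magnified partition function~\cite{SW26} & accelerated as in~\cite{DP} & $\bigO(N^3)$ & $\bigO(N^2)$\\ \hline
Short lists \textbf{[Theorem~\ref{thm:main}]} & general & $\bigO(N^4)$ & $\bigO(N^2)$\\
Short lists \textbf{[Remark~\ref{rem:cubic}]} & bounded size & $\bigO(N^3)$ & $\bigO(N^2)$\\ \hline
\end{tabular}
\caption{\small MFE algorithms that include rotational symmetry, for $c=\bigO(1)$ strands with $N$ bases in total. Each is run on all $(c-1)!$ strand orderings.}\label{table}
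\end{table}

\subsection{Statement of main result}

We prove the main theorem of~\cite{SW} in the same energy model, with space $\bigO(N^2)$ in place of $\bigO(N^4)$.

\begin{restatable}{theorem}{main}\label{thm:main}
Given $c=\bigO(1)$ DNA or RNA strands with $N$ bases in total, the minimum free energy over connected unpseudoknotted secondary structures, rotational symmetry included, and a structure attaining it, can be computed in $\bigO(N^4(c-1)!)$ time and $\bigO(N^2)$ space.
\end{restatable}

The contribution is the proof. It needs no theory of slices, no enumeration by energy level and no counting of structures, and it uses no result of~\cite{SW,SW26}. Energies are only added and compared, so nothing is assumed about their precision.

\subsection{Proof overview and paper structure}

\subsubsection{The main challenge: the best part may complete a symmetry}

Dynamic programming relies on being able to replace any part of a solution by the best part of its kind. Here that replacement may make the whole structure symmetric, and so raise its free energy. Section~\ref{sec:def} sets out the model and the usual recursion, which ignores this effect.

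\subsubsection{Keeping $c$ alternatives: intuition for Sections~\ref{sec:cand} and~\ref{sec:analysis}}

Suppose that the part occupies at most half of the circle. For each $R\ge2$, the other half has at most one $R$-fold symmetric completion. Since $R\le c$, one of the $c$ best replacements gives an asymmetric structure, which pays no penalty. So for parts this small, $c$ alternatives are all we need to keep. Moreover, every structure splits into at most three such parts. Section~\ref{sec:cand} proves these two statements, and Section~\ref{sec:analysis} bounds the cost of trying all combinations.

\subsubsection{Ideas taken from earlier work}

Breaking symmetry by exchanging a part of a structure is the idea behind the sandwich lemmas of~\cite{SW}, where the part is a slice of a second symmetric structure. Our recursion is a rearrangement of that of Dirks et al.~\cite{Dirks}. Lists of best derivations are standard in parsing~\cite{HC}, and combining inside with outside solutions is standard in RNA folding~\cite{Zuker,McC}. Splitting a parse tree at a balanced node goes back to Lewis, Stearns and Hartmanis~\cite{LSH}. What we add is that, after such a split, lists of constant length handle symmetry exactly.

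\subsection{Future work}

When symmetry is ignored, Boehmer, Berkemer, Will and Ponty~\cite{BBWP} replace the factor $(c-1)!$ by $3^c$. Our argument fixes the strand ordering first, and it would be interesting to adapt it to their recursion. We have also not worked out its combination with the accelerated treatment of unbounded interior loops in~\cite{LZP,DP}.

\section{Definition of multi-stranded systems and basic lemmas}\label{sec:def}

The material in this section is standard. The model is that of~\cite{Dirks,SW}.

\subsection{Connected unpseudoknotted secondary structures}

Fix a circular ordering $\pi$ of the strands. Write them around a circle in this order, each from $5'$ to $3'$, and number the bases $1,\dots,N$ from the start of some strand. An \emph{arc} is a possibly empty set of cyclically consecutive bases. \emph{Gap} $k$ lies between base $k$ and the next base. It is a \emph{nick} if a strand ends at $k$, and a covalent bond otherwise. There are $c$ nicks, and gap $N$ is one of them. Put $\eta(k)=1$ if gap $k$ is a nick and $\eta(k)=0$ otherwise, with the convention $\eta(0)=0$.

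\begin{definition}[The ensemble $\Omega(\pi)$]
A \emph{secondary structure} is a set of disjoint pairs $(i,j)$, $i<j$, of complementary bases.\footnote{The only property of complementarity that we use is that no letter is complementary to itself.} It is \emph{connected} if its pairs and the covalent bonds form a connected graph on the bases. We write $\Omega(\pi)$ for the set of connected structures whose pairs, drawn as chords, do not cross.
\end{definition}

Two structures are \emph{distinct} if they differ as sets of pairs, even when one is a rotation of the other.

Non-crossing chords divide the disk into regions called \emph{loops}. A pair $(i,j)$ \emph{encloses} the gaps $i,\dots,j-1$, and the bases and pairs strictly between $i$ and $j$. It \emph{closes} the loop that it borders on that side. Every loop is closed by exactly one pair, except for the \emph{outer} loop, which contains gap $N$. The following familiar fact is proved in Appendix~\ref{app}.

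\begin{lemma}\label{lem:conn}
A non-crossing structure is connected if and only if no loop contains two nicks.
\end{lemma}

\subsection{Rotational symmetry and free energy}

\begin{definition}[Symmetry degree]
A \emph{symmetry} of $S\in\Omega(\pi)$ is a shift $x\mapsto x+t \pmod N$ that preserves the letters, the set of nicks and the set of pairs. The \emph{degree} $R(S)$ is the number of symmetries, and $S$ is \emph{asymmetric} if $R(S)=1$.
\end{definition}

The symmetries form a subgroup of $\mathbb Z_N$, so they are the shifts by multiples of $N/R(S)$. Different symmetries send gap $N$ to different nicks, so $R(S)\le c$.

A loop with a nick is \emph{exterior} and has energy $0$. Any other loop has one of three types.
\begin{itemize}
\item A \emph{hairpin} is bordered by one pair $(i,j)$, and has energy $\Delta G^{\mathrm{hairpin}}_{i,j}$.
\item An \emph{interior loop} is bordered by two pairs $(i,j)$ and $(d,e)$, with $i<d<e<j$, and has energy $\Delta G^{\mathrm{interior}}_{i,d,e,j}$. This type includes stacks and bulges.
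\item A \emph{multiloop} is bordered by $b\ge3$ pairs. If it has $u$ unpaired bases, its energy is $\alpha+b\beta+u\gamma$, for constants $\alpha,\beta,\gamma$.
\end{itemize}
Forbidden hairpins and interior loops have energy $+\infty$. As usual, evaluating one of these terms, or adding or comparing two energies, takes constant time. The \emph{symmetry-naive} free energy and the true free energy of $S$ are
\begin{equation}\label{eq:energy}
\naive(S)=\sum_{\text{loops }l}\Delta G(l)+(c-1)\Delta G^{\mathrm{assoc}},
\qquad
\Delta G(S)=\naive(S)+k_\mathrm{B}T\log R(S),
\end{equation}
where $\Delta G^{\mathrm{assoc}}$ and $k_\mathrm{B}T>0$ are constants. The MFE is $\min_\pi\min_{S\in\Omega(\pi)}\Delta G(S)$. We keep $\pi$ fixed until the proof of Theorem~\ref{thm:main}.

\subsection{The symmetry-naive recursion}

Let $[i,j]$ be an interval of bases, empty if $j=i-1$. A \emph{fold} of $[i,j]$ is a non-crossing structure on these bases in which every loop closed by a pair has at most one nick. Among its pairs, its unpaired bases and the gaps $i-1,\dots,j$, those not enclosed by a pair of the fold are \emph{exposed}. The recursion has $\bigO(N^2)$ \emph{cells}, each standing for a set of folds of an interval $[i,j]$:
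\begin{itemize}
\item $B[i,j]$, for complementary bases $i<j$: the folds that contain $(i,j)$;
\item $E_n[i,j]$, for $n\in\{0,1\}$: the folds with exactly $n$ exposed nicks;
\item $M_b[i,j]$, for $b\in\{0,1,2\}$: the folds with no exposed nick and at least $b$ exposed pairs.
\end{itemize}
The \emph{root} is $E_1[1,N]$. Each \emph{rule} below expands a cell, its \emph{head}, into at most two \emph{children}; $\varepsilon$ means none. A rule is present whenever its cells exist and its condition holds.
\[
\begin{array}{r@{\quad}l@{\ \to\ }l@{\qquad}l@{\qquad}l}
 & \text{head} & \text{children} & \text{weight} & \text{condition}\\ \hline
1. & E_n[i,i-1] & \varepsilon & 0 & \eta(i-1)=n\\
2. & E_n[i,j] & E_{n-\eta(j)}[i,j-1] & 0 & \eta(j)\le n,\ i\le j\\
3. & E_n[i,j] & E_{n-\eta(j)}[i,d-1]\ \ B[d,j] & 0 & \eta(j)\le n,\ i\le d<j\\[3pt]
4. & M_0[i,i-1] & \varepsilon & 0 & \eta(i-1)=0\\
5. & M_b[i,j] & M_b[i,j-1] & \gamma & \eta(j)=0,\ i\le j\\
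6. & M_b[i,j] & M_{\max(b-1,0)}[i,d-1]\ \ B[d,j] & \beta & \eta(j)=0,\ i\le d<j\\[3pt]
7. & B[i,j] & \varepsilon & \Delta G^{\mathrm{hairpin}}_{i,j} & \text{no nick in the loop}\\
8. & B[i,j] & B[d,e]\quad(i<d<e<j) & \Delta G^{\mathrm{interior}}_{i,d,e,j} & \text{no nick in the loop}\\
9. & B[i,j] & M_2[i+1,j-1] & \alpha+\beta & \\
10. & B[i,j] & E_1[i+1,j-1] & 0 &
\end{array}
\]
The loop in rule 7 has gaps $i,\dots,j-1$, and the loop in rule 8 has gaps $i,\dots,d-1$ and $e,\dots,j-1$. Prefix sums of $\eta$ decide these conditions in constant time. There are $\bigO(N^4)$ instances of rule 8 and $\bigO(N^3)$ of the others. Order the cells by interval length, with $B$ cells first among those of equal length. Then children always precede their head.

A \emph{derivation} of a cell $X$ is a tree consisting of a rule with head $X$ and a derivation of each child. Its \emph{weight} is the sum of the weights of its rules. Each use of rules 7--10 \emph{creates} the pair $(i,j)$.

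\begin{lemma}[The recursion is unambiguous]\label{lem:rec}
Mapping a derivation of the root to the set $S$ of pairs it creates is a bijection onto $\Omega(\pi)$. The weight of the derivation is $\naive(S)-(c-1)\Delta G^{\mathrm{assoc}}$.
\end{lemma}

\begin{proof}
We show by induction that the derivations of each cell correspond bijectively to its folds. The weight is the total energy of the loops closed by the fold's pairs, plus, in an $M$ cell, $\beta$ per exposed pair and $\gamma$ per exposed unpaired base.

An empty interval has only the empty fold, whose one exposed gap is $i-1$. This gives rules 1 and 4. In a fold of a nonempty interval, base $j$ is unpaired or has a unique partner $d$. In the first case we have a fold of $[i,j-1]$. In the second we have independent folds of $[i,d-1]$ and of $[d,j]$, the latter containing $(d,j)$. Either way, the exposed gaps are gap $j$ and those of the fold starting at $i$. This gives rules 2, 3, 5 and 6.

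In a fold containing $(i,j)$, the loop closed by $(i,j)$ consists of that pair and whatever is exposed in the remaining fold of $[i+1,j-1]$. It is exactly one of a hairpin, an interior loop, a multiloop, or an exterior loop with one nick. This gives rules 7--10 and completes the induction.

The exposed nicks of a fold of $[1,N]$ are those of the outer loop, which contains the nick $N$ and has energy $0$. By Lemma~\ref{lem:conn}, the folds of the root are therefore the members of $\Omega(\pi)$.
\end{proof}

\section{A polynomial set of candidates for the true MFE}\label{sec:cand}

\subsection{Half of the circle determines a symmetric structure of given degree}

\begin{lemma}[Half-circle lemma]\label{lem:half}
Let $A$ be an arc of at most $N/2$ bases. If $c$ distinct structures in $\Omega(\pi)$ differ only in pairs that have both ends in $A$, then one of them is asymmetric.
\end{lemma}

\begin{proof}
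Otherwise their $c$ degrees lie in $\{2,\dots,c\}$, so two of the structures, $S$ and $S'$, have the same degree $R\ge2$. The complement of $A$ has at least $N/2\ge N/R$ consecutive bases. Hence any pair of $S$ can be shifted by a multiple of $N/R$ so that one end lies outside $A$. The shifted pair belongs to $S$, and therefore to $S'$. Shifting back shows that the original pair belongs to $S'$. Thus $S\subseteq S'$, and likewise $S'\subseteq S$, a contradiction.
\end{proof}

\subsection{How to split a structure into small parts}

Call a cell \emph{long} if its interval has more than $N/2$ bases. A \emph{context} of a long cell $X$ is a derivation of the root in which one occurrence of $X$ is left unexpanded. Its weight is again the sum of the weights of its rules. Any context of $X$ and any derivation of $X$ together form a derivation of the root.

Two properties can be read off the rules. First, a derivation of $X$ creates pairs only inside the interval of $X$, and a context of $X$ creates only pairs with both ends outside it. Second, a long cell occurs at most once in a derivation, since siblings have disjoint intervals and children precede their head.

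\begin{definition}[Lists and candidates]\label{def:cand}
For each cell $X$, let $\In(X)$ be a list of its $c$ lightest derivations. For each long cell $X$, let $\Out(X)$ be a list of its $c$ lightest contexts. Ties are broken arbitrarily, and if fewer than $c$ exist then all are listed.

A rule is \emph{central} if its head $X$ is long and none of its children is. A \emph{candidate} is a structure assembled from a central rule, an entry of $\Out(X)$, and an entry of $\In(Y)$ for each child $Y$.
\end{definition}

The lists are chosen without regard to symmetry. Even so, the candidates include a true optimum.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
For every $S\in\Omega(\pi)$ there is a candidate $S^*$ with $\Delta G(S^*)\le\Delta G(S)$.
\end{lemma}

\begin{proof}
In the derivation of $S$, start at the root, which is long, and move to a long child for as long as there is one. We stop at a central rule, say with head $X$. The rest of the derivation consists of at most three \emph{parts}: a context of $X$, and a derivation of each child. To the context assign the complement of the interval of $X$, and to each other part the interval of its cell. Each of these is an arc of at most $N/2$ bases.

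Suppose that some part is not on its list. Then that list has $c$ entries, none heavier than the part. Substitute each entry for the part, keeping the central rule and the other parts. This gives $c$ distinct derivations of the root. By Lemma~\ref{lem:rec} they define $c$ distinct structures in $\Omega(\pi)$, each of naive free energy at most $\naive(S)$. These structures differ only in pairs within the arc of the part. By Lemma~\ref{lem:half} one of them, $S'$, is asymmetric, and so
\[
\Delta G(S')=\naive(S')\le\naive(S)\le\Delta G(S).
\]
Replace $S$ by $S'$. The part is now on its list, and the central rule and the other parts are unchanged. After at most three replacements we have a candidate.
\end{proof}

\section{Time and space analysis of the MFE algorithm}\label{sec:analysis}

The algorithm computes the lists and returns a candidate of least true free energy. We bound the cost of each step.

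\subsection{Computing the lists}

\begin{lemma}\label{lem:lists}
For $c=\bigO(1)$, all lists can be computed in $\bigO(N^4)$ time and $\bigO(N^2)$ space. Afterwards, the naive free energy of a candidate is available in $\bigO(1)$ time, and its pairs and degree in $\bigO(N)$ time.
\end{lemma}

\begin{proof}
Visit the cells in increasing order. At $X$, combine each rule with head $X$ with each choice of entries from its children's lists, and keep the $c$ lightest results as $\In(X)$. A derivation that is never formed uses an unlisted derivation of some child. Replacing its unlisted subderivations by listed ones in all possible ways gives at least $c$ derivations that are formed and are no heavier. So $\In(X)$ is correct.

The root has only the empty context. A context of any other long cell $Y$ consists of a rule with child $Y$, a context of its head $X$ (which is long), and a derivation of the other child $Z$, if there is one. Visit the long cells $X$ in decreasing order. For each rule with head $X$ and a long child $Y$, form all combinations from $\Out(X)$ and $\In(Z)$, and keep in $\Out(Y)$ the $c$ lightest seen so far. The same replacement argument shows that $\Out(Y)$ is correct by the time $Y$ is visited.

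Each rule takes $\bigO(1)$ time, and rules are generated as needed. An entry is stored as its weight, a rule, and at most two pointers to other entries, so the space is $\bigO(N^2)$.

The weight of a candidate is the sum of at most four known weights. Its derivation has $\bigO(N)$ rules: at most one per unpaired base, two per pair, and one use of rule 1 or 4 per loop. Following the pointers therefore gives the partner of every base in $\bigO(N)$ time. We find the degree by testing the $c$ shifts that send gap $N$ to a nick.
\end{proof}

\subsection{Scoring the candidates}

Rule 8 has too many instances for us to spend $\bigO(N)$ time on each, but most of them need no symmetry test. Define the \emph{span} of a pair $(i,j)$ as $\min\{j-i,\,N-(j-i)\}$. Shifts preserve spans.

\begin{lemma}\label{lem:span}
If a candidate has central rule $B[i,j]\to B[d,e]$, and $(i,j)$ and $(d,e)$ have different spans, then it is asymmetric.
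\end{lemma}

\begin{proof}
Every other pair lies strictly inside $[d,e]$ or outside $[i,j]$. In the first case its span is less than $e-d$, which is the span of $(d,e)$ because $B[d,e]$ is not long. In the second case its span is at most $N-(j-i)-2$, which is less than the span of $(i,j)$ because $j-i+1>N/2$. So the candidate has a unique pair of largest span, and every symmetry maps this pair to itself. A nontrivial symmetry would swap its two ends, which is impossible since they carry different letters.
\end{proof}

\main*

\begin{proof}
For each of the $(c-1)!$ orderings $\pi$, compute the lists and evaluate $\Delta G$ on every candidate using~\eqref{eq:energy}. Return the best candidate found, or $+\infty$ if there is none. All candidates for $\pi$ belong to $\Omega(\pi)$, so the answer is correct by Lemma~\ref{lem:exchange}.

For one ordering, the lists take $\bigO(N^4)$ time by Lemma~\ref{lem:lists}. Each central rule gives at most $c^3=\bigO(1)$ candidates. The $\bigO(N^4)$ candidates covered by Lemma~\ref{lem:span} have $R=1$ and take $\bigO(1)$ time each. Only $\bigO(N^3)$ candidates remain, because in a central instance of rule 8 with equal spans, $e$ is determined by $i$, $j$ and $d$. These take $\bigO(N)$ time each. The total is $\bigO(N^4)$ per ordering.

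We hold the best candidate for the current ordering by its pointers, and write out its pairs when that ordering is finished. The $\bigO(N^2)$ space is then reused for the next ordering.
\end{proof}

\subsection{Two refinements}

Neither of the following remarks is needed for Theorem~\ref{thm:main}.

\begin{remark}[Four entries suffice for every $c$]\label{rem:four}
Lemma~\ref{lem:half} holds with four structures in place of $c$. Its proof allows at most one structure of degree $2$ and one of degree $3$. A weak form of the Fine--Wilf theorem~\cite{FW} allows at most one of degree at least $4$, as follows.

For $x\in\mathbb Z$, let $f_S(x)\in\{0,\dots,N-1\}$ be the forward distance from base $x \bmod N$ to its partner in $S$, or $0$ if it is unpaired. If $S$ and $S'$ both have degree at least $4$, then $f_S$ and $f_{S'}$ have periods $p$ and $q$ with $p+q\le N/2$. Their difference $h$ satisfies
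\[
h(x+p+q)=h(x+p)+h(x+q)-h(x).
\]
It vanishes outside $A$, hence at $p+q$ consecutive integers, and hence everywhere. So $S=S'$.

Lists of length four therefore suffice. Also, $R(S)$ is the number of cyclic shifts fixing the word whose $x$th symbol is $(\text{letter of }x,\ \eta(x),\ f_S(x))$, and string matching~\cite{KMP} finds this number in $\bigO(N)$ time. With these changes, the constants hidden in Theorem~\ref{thm:main} do not depend on $c$.
\end{remark}

\begin{remark}[Cubic time for bounded interior loops]\label{rem:cubic}
If interior loops are restricted to constant size, the time drops to $\bigO(N^3(c-1)!)$. Rules 3 and 6 have $\bigO(N^3)$ instances, and all other rules now have $\bigO(N^2)$. So it is enough to show that rules 3 and 6 need only $\bigO(N^2)$ symmetry tests.

Fix a long head on $[i,j]$ and a listed context $O$. Suppose that a candidate using $O$, with children on $[i,d-1]$ and $[d,j]$, has degree $R\ge2$. Put $p=N/R$. Reading bases modulo $N$, base $d+p$ is paired with $j+p$. Since $j<j+p<d+N$, base $j+p$ lies outside $[d,j]$, and so does its partner. As $d-i\le N/2$, this gives $j<d+p\le i+N$. If equality holds then $d=i+N/2$. Otherwise the shifted pair belongs to $O$, and $d$ is determined by the partner of $j+p$ in $O$.

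Thus at most $c$ values of $d$ need a test, and we find them in $\bigO(N)$ time by writing out $O$. There are $\bigO(N^2)$ choices of head and listed context.
\end{remark}

\appendix
\section{Appendix: Connectedness and nicks}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
Two gaps lie on the same loop exactly when no chord separates them. So two nicks on one loop split the bases into two nonempty arcs with no pair or covalent bond between them, and the structure is disconnected.

Conversely, let $C$ be a component of a disconnected structure, and let $A$ be a maximal nonempty arc of bases outside $C$. The bases $a$ and $b$ adjacent to the two ends of $A$, which may coincide, lie in $C$. Hence the two gaps at the ends of $A$ are nicks. Suppose that a pair joins $x\in A$ to $y\notin A$. Then $x,y\notin C$, and the chord $xy$ separates $a$ from $b$. A path from $a$ to $b$ in $C$ avoids $x$ and $y$, so it contains a pair that crosses $xy$, a contradiction. Thus no chord separates the two nicks, and they lie on one loop.
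\end{proof}

\end{document}
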